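\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\setlist[enumerate]{label=\arabic*),leftmargin=4ex}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{clos}
\DeclareMathOperator{\cv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\adj}{adj}
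\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Kippenhahn's Theorem and Points at Infinity]{Kippenhahn's Theorem,
Points at Infinity, and Pure State Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plaumann, Sinn, and Weis extended Kippenhahn's Theorem to joint numerical
ranges by discarding singular points of a dual variety. We show that the closed
convex hull of the whole real dual variety is the joint numerical range plus the
span of the real points at infinity. Only unbounded sets of singular points have
to be discarded, and Kippenhahn's Theorem holds verbatim exactly when the variety
is bounded. For $n$ generic Hermitian $d\times d$ matrices with $n,d\geq3$, this
happens if and only if their expected values determine all pure quantum states.
It happens for almost all tuples if and only if $n\geq 4d-5$.
\end{abstract}
\maketitle

\section{Introduction}
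Let $A=(A_1,\dots,A_n)$ be a tuple in the space $H_d$ of Hermitian $d\times d$
matrices, and put $\langle M,N\rangle=\tr(MN)$. The \emph{joint numerical range}
of $A$ is the compact convex set
\[
W=\{(\langle\rho,A_1\rangle,\dots,\langle\rho,A_n\rangle)\colon
\rho\succeq0,\ \tr\rho=1\}\subset\R^n .
\]
Write $A(x)=x_0I+x_1A_1+\dots+x_nA_n$ and $p(x)=\det A(x)$. Let $X_1,\dots,X_r$
be the irreducible components of the hypersurface $X=\{p=0\}\subset\P^n$, and let
$X^\ast=X_1^\ast\cup\dots\cup X_r^\ast$ be the union of their dual varieties. We
denote the affine cone over $X^\ast$ by $Y\subset\C^{n+1}$ and consider two real
algebraic sets,
\begin{equation}\label{eq:T}
T=\{y\in\R^n\colon(1,y)\in Y\},\qquad
T_\infty=\{u\in\R^n\colon(0,u)\in Y\}.
\end{equation}
Thus $T$ is the real affine part of $X^\ast$, and $T_\infty$ is the cone over its
real points at infinity.

\begin{Thm}[Kippenhahn \cite{Kip}]\label{thm:kip}
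If $n=2$, then $W=\cv(T)$.
\end{Thm}

The delicate point is that the singular points of $T$ lie in $W$. Weis
\cite{Weis} reviews the history of this step. Chien and Nakazato \cite{CN} gave
three $3\times3$ matrices for which $T$ contains a line, so that $W\neq\cv(T)$.
Further examples appear in \cite{SWZ}. Building on work of Sinn \cite{Sinn},
Plaumann, Sinn, and Weis found a statement that is valid for every $n$. Let
$T^\sim\subset T$ be the Euclidean closure of the set of those $y\in\R^n$ for
which $(1:y)$ is a regular point of some $X_i^\ast$.

\begin{Thm}[Plaumann, Sinn, and Weis \cite{PSW}]\label{thm:psw}
For all $n$ we have $W=\cv(T^\sim)$.
\end{Thm}

To our knowledge this is the strongest general result so far; see \cite{Rito} for
a recent account and for the computation of $X^\ast$. It gives no information on
the discarded set $T\setminus T^\sim$. In particular, it does not contain
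Theorem~\ref{thm:kip}, which is proved in \cite{PSW} by a separate argument for
plane curves, and it does not say when anything has to be discarded at all.

Our first result locates the discarded points. Let $T^\flat$ be the set obtained
from $T$ by removing only the \emph{unbounded} connected components of
$T\setminus T^\sim$.

\begin{Thm}\label{thm:main}
The following holds for every tuple of Hermitian matrices.
\begin{enumerate}
\item We have $T\subset W+T_\infty$ and $T_\infty\subset T-W$, and
\[
\cl(\cv(T))=W+\spn(T_\infty).
\]
\item Every connected component of $T\setminus W$ is unbounded. Consequently,
$W=\cv(T^\flat)$.
\item $W=\cv(T)$ $\iff$ $T$ is bounded $\iff$ $T_\infty=\{0\}$.
\end{enumerate}
\end{Thm}

Our second result identifies the tuples for which the conditions in 3) hold in a
stable way. They always hold if $n\leq2$, and also if $d\leq2$, as the varieties
$X_i^\ast$ are then smooth. Let $V$ be either $H_d$ or the space $S_d$ of real
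symmetric matrices, and let $V_\C=V+\ii V$. A tuple $A\in V^n$ \emph{determines
pure states} if distinct rank-one projections $\rho\in V$ have distinct vectors
$(\langle\rho,A_i\rangle)_{i=1}^n$. It is \emph{transversal} if the map
$\C^{n+1}\setminus\{0\}\to V_\C$, $x\mapsto A(x)$, is transversal to each manifold
of matrices of fixed rank. Both notions refer to the chosen space $V$. All tuples
outside a proper algebraic subset of $V^n$ are transversal.

\begin{Thm}\label{thm:tomo}
Let $n,d\geq3$. The following are equivalent for every $A\in V^n$.
\begin{enumerate}
\item The tuple $A$ determines pure states.
\item The equation $W=\cv(T)$ holds for all tuples in a neighborhood of $A$ in
$V^n$.
\end{enumerate}
If $A$ is transversal, they are also equivalent to each of the following.
\begin{enumerate}[resume]
\item The equation $W=\cv(T)$ holds for $A$.
\item The set $W$ is the convex hull of some real algebraic subset of $\R^n$.
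\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:threshold}
Let $n,d\geq3$. The equation $W=\cv(T)$ holds for almost all $A\in H_d^n$ if and
only if $n\geq4d-5$, and for almost all $A\in S_d^n$ if and only if $n\geq2d-2$.
Let $\alpha$ be the number of ones in the binary expansion of $d-1$. If
$n\leq4d-4-2\alpha$, then for almost all $A\in H_d^n$ the set $W$ is not the
convex hull of any real algebraic set.
\end{Cor}

\begin{Rem}
\begin{enumerate}
\item For $n=2$ the set $T\setminus T^\sim$ is finite, so $T^\flat=T$. Thus
Theorem~\ref{thm:main} contains both Theorem~\ref{thm:kip} and
Theorem~\ref{thm:psw}. Its proof uses the latter but not the former.
\item If $X^\ast$ is a hypersurface $\{q=0\}$ with $q$ real and $n\geq2$, then
$W=\cv(T)$ holds exactly when the form $q(0,u)$ is definite.
\item We prove Theorem~\ref{thm:main} for all hyperbolic polynomials.
Hyperbolicity is essential: for the Fermat sextic, $T$ is bounded and has isolated
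points outside the corresponding convex set \cite{Weis}.
\item In the range $4d-4-2\alpha<n<4d-5$, the equation $W=\cv(T)$ fails on a
nonempty open subset of $H_d^n$. By Theorem~\ref{thm:tomo}, it holds on another
one if and only if some $n$ observables determine pure states. We do not solve
this well-known problem.
\end{enumerate}
\end{Rem}

Section~\ref{sec:qm} recalls what we need about pure state tomography, and
Section~\ref{sec:prelim} fixes the geometric tools. In Section~\ref{sec:hyp} we
prove a maximum principle for the real points of the dual of a hyperbolic
hypersurface and derive the general form of Theorem~\ref{thm:main}.
Section~\ref{sec:top} contains a topological argument that produces real points at
infinity when $n$ is small. In Section~\ref{sec:psd} we prove the results stated
above and discuss examples.

\section{Connections to Quantum Mechanics}\label{sec:qm}
Rank-one projections are the \emph{pure states} of a quantum system. Recovering
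them from expected values is called pure state tomography, or phase retrieval. It
is mentioned in \cite[Sec.~2.2]{PSW} as another use of algebraic geometry in the
study of numerical ranges. Theorem~\ref{thm:tomo} shows that it governs the
validity of Kippenhahn's Theorem.

For $A\in V^n$ we define linear maps on $V_\C$ by
\[
\pi(N)=(\langle N,A_1\rangle,\dots,\langle N,A_n\rangle),\qquad
\pi_0(N)=(\tr N,\pi(N)).
\]
Let $R\subset V$ be the compact manifold of differences of two orthogonal pure
states. Its dimension is $4d-6$ if $V=H_d$ and $2d-3$ if $V=S_d$. The next lemma is
standard; see Heinosaari, Mazzarella, and Wolf \cite{HMW}.

\begin{Lem}\label{lem:tomo}
A tuple $A$ determines pure states if and only if $\ker\pi_0$ contains no nonzero
element of $V$ of rank at most two, that is, if and only if $0\notin\pi(R)$. This
condition is open. It holds for almost all tuples if $n>\dim R$, and it fails on a
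nonempty open set if $n\leq\dim R$.
\end{Lem}
\begin{proof}
By the spectral theorem, every nonzero traceless element of $V$ of rank at most two
is a multiple of an element of $R$. This proves the equivalences, and compactness of
$R$ gives openness. The pairs $(K,A)\in R\times V^n$ with $\pi(K)=0$ form a manifold
of dimension $\dim V^n+\dim R-n$, which settles the case $n>\dim R$. Let
$n\leq\dim R$ and $K\in R$. As $R$ lies on a sphere, we can choose linearly
independent $A_1,\dots,A_n\in T_KR\subset K^\perp$. Then $\pi|_R$ vanishes at $K$
and is a submersion there, so it keeps a zero when $A$ is perturbed.
\end{proof}

We also use the following lower bound from \cite{HMW}, which rests on
non-embedding theorems for complex projective spaces:
\begin{equation}\label{eq:hmw}
\text{if $A\in H_d^n$ determines pure states, then $n>4d-4-2\alpha$.}
\end{equation}

\section{Preliminaries}\label{sec:prelim}
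We pair $\C^{n+1}$ with itself by $x\cdot y=\sum x_iy_i$, and we write $\wh S$ for
the affine cone over a projective variety $S$.

\subsection{Hyperbolic Polynomials}\label{sec:hypprelim}
A real form $p$ of positive degree is \emph{hyperbolic} with respect to
$e=(1,0,\dots,0)$ if $p(e)\neq0$ and $p(te-a)$ has only real roots for each
$a\in\R^{n+1}$. The points $a$ for which these roots are non-negative form the
\emph{hyperbolicity cone} $C$. By G{\aa}rding \cite{Garding}, $C$ is a closed convex
cone with $e\in\inn C$, and $p$ is hyperbolic with respect to each point of
$\inn C$. Hence
\begin{equation}\label{eq:tube}
p(a+\ii b)\neq0\qquad\text{for all $a\in\pm\inn C$ and $b\in\R^{n+1}$.}
\end{equation}
Let $C^\vee=\{y\colon a\cdot y\geq0\text{ for all }a\in C\}$ and
$W=\{y\in\R^n\colon(1,y)\in C^\vee\}$. This set is compact and convex. For
$p=\det A(x)$ it is the joint numerical range \cite[Sec.~6]{PSW}. We define $X$,
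$X^\ast$, $Y$, $T$, $T_\infty$, $T^\sim$, and $T^\flat$ as in the introduction.
Theorem~\ref{thm:psw} holds in this generality \cite[Thm.~5.6]{PSW}.

\subsection{Complex Algebraic Geometry}
By the biduality theorem \cite[Ch.~1]{GKZ}, a linear form that vanishes on the
tangent space of $\wh{X_i^\ast}$ at a nonzero regular point belongs to $\wh{X_i}$.
We need this at singular points too. The following lemma is a form of the known fact
that hyperplanes containing the tangent cone are limits of tangent hyperplanes; see
L\^e and Teissier \cite{LT}. We include a proof.

\begin{Lem}\label{lem:normal}
Let $z\in Y$ and $\xi\in\C^{n+1}$. Suppose that
$\Re(\xi\cdot(y-z))\leq o(|y-z|)$ as $y\to z$ in $Y$. Then $p(\xi)=0$.
\end{Lem}
\begin{proof}
Take an irreducible component of $Y$ through $z$, of dimension $l$, and let $Y'$ be
its translate by $-z$. The limits of sequences $t_\nu y_\nu$ with $t_\nu>0$ and
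$y_\nu\to0$ in $Y'$ form the tangent cone of $Y'$, a complex algebraic cone of
dimension $l$ \cite[\S8]{Chirka}. Since $\Re\xi\leq0$ on this cone, $\xi$ vanishes
on it. Hence $\xi\cdot y=o(|y|)$ on $Y'$.

Choose a linear map $\phi\colon\C^{n+1}\to\C^l$ whose kernel meets the tangent cone
only in $0$. Near $0$ we then have $|y|=O(|\phi(y)|)$ on $Y'$. Moreover, $\phi$ makes
a neighborhood of $0$ in $Y'$ a finite branched cover of a neighborhood of $0$ in
$\C^l$, unbranched outside the zeros of a holomorphic function $\Delta\not\equiv0$.
Let $D\subset\C^l$ be an open ball, with center $c$, on whose closure the initial
form of $\Delta$ has no zero. For small $t>0$ the function $\Delta$ has no zero on
$tD$. So $\phi$ has a holomorphic section $\sigma_t$ over $tD$ with values in the
regular part of $Y'$.

We have $\xi\cdot\sigma_t=o(t)$ uniformly on $tD$. By Cauchy's estimate, the
differential $\eta_t$ of $\xi\cdot\sigma_t$ at $tc$ tends to $0$ as $t\to0$. The
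linear form $\xi-\eta_t\circ\phi$ vanishes on the tangent space of $Y'$ at
$\sigma_t(tc)$. By biduality it is a zero of $p$, and so is its limit $\xi$.
\end{proof}

\subsection{Matrices of Rank One}
Let $Z\subset\P(V_\C)$ be the variety of matrices of rank one, and put $m=\dim Z$.
If $V=H_d$, then $Z$ is the Segre variety $\P^{d-1}\times\P^{d-1}$ and $m=2d-2$. If
$V=S_d$, then $Z$ is the quadratic Veronese image of $\P^{d-1}$ and $m=d-1$.

For $M,N\in V_\C$, the form $\langle M,\cdot\rangle$ vanishes on the tangent space at
$N$ to the manifold of matrices of the same rank as $N$ if and only if
\begin{equation}\label{eq:conormal}
MN=NM=0.
\end{equation}
In particular, the hyperplane section $Z_0=Z\cap\{\tr=0\}$ is transversal. Likewise,
a tuple $A$ is transversal if and only if there are no $x\neq0$ and
$0\neq N\in\ker\pi_0$ with $A(x)N=NA(x)=0$.

\section{Real Points of Dual Hyperbolic Hypersurfaces}\label{sec:hyp}
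Throughout this section $p$ is any hyperbolic polynomial, with the notation of
Section~\ref{sec:hypprelim}. The idea is to read $y_0$ as time and to show that the
set $Y(\R)$ of real points of $Y$ moves with velocities in $W$. This is modeled on
the propagation theory of hyperbolic systems, see \cite{KS,Schapira}, but we need
none of that theory.

\begin{Prop}\label{prop:max}
Let $g$ be a smooth real function defined near a point $z\in Y(\R)$ in $\R^{n+1}$.
If $\nabla g(z)\in\pm\inn C$, then $g|_{Y(\R)}$ has no local extremum at $z$.
\end{Prop}
\begin{proof}
Changing the sign of $g$ if necessary, suppose that $g\leq g(z)$ on $Y(\R)\cap D$
for a small closed ball $D\subset\C^{n+1}$ centered at $z$. Let $z_\nu$ maximize
\[
g_\nu(y)=g(\Re y)-|y-z|^2-\nu|\Im y|^2
\]
on $Y\cap D$. From $g_\nu(z_\nu)\geq g(z)$ we get $\Im z_\nu\to0$. So every limit
point $z'$ of $(z_\nu)$ is real and satisfies $g(z')-|z'-z|^2\geq g(z)$. Thus
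$z_\nu\to z$, and for large $\nu$ the point $z_\nu$ is a local maximum of $g_\nu|_Y$.

Write the differential of $g_\nu$ at $z_\nu$ as $y\mapsto\Re(\xi_\nu\cdot y)$.
Lemma~\ref{lem:normal} gives $p(\xi_\nu)=0$. On the other hand,
\[
\Re\xi_\nu=\nabla g(\Re z_\nu)-2(\Re z_\nu-z)\longrightarrow\nabla g(z).
\]
This contradicts \eqref{eq:tube} for large $\nu$.
\end{proof}

\begin{Thm}\label{thm:prop}
For every $z\in Y(\R)$ and every $\tau\in\R$ there is $w\in W$ with
$z+\tau(1,w)\in Y(\R)$.
\end{Thm}
\begin{proof}
Since $Y=-Y$, we may assume $\tau>0$. Let $e_1,\dots,e_n$ be the standard basis
vectors other than $e$, and fix $\eta>0$ with $e\pm\eta e_i\in\inn C$ for all $i$.
For $\epsilon>0$ and a finite set $F\subset\inn C$ containing these $2n$ points, the
polyhedron
\[
P=\{v\in\R^{n+1}\colon v_0\leq\tau,\ \epsilon+a\cdot v\geq0\text{ for all }a\in F\}
\]
is compact. As $F$ and $\epsilon$ vary, the faces $P\cap\{v_0=\tau\}$ form a downward
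directed family of compact sets with intersection $\{\tau(1,w)\colon w\in W\}$. If
the theorem fails, we can therefore choose $P$ so that this face misses the closed
set $Y(\R)-z$.

The function $g(v)=\sum_{a\in F}\log(\epsilon+a\cdot v)$ is upper semi-continuous on
$P$, with values in $[-\infty,\infty)$, and it is finite at $0$. So it has a finite
maximum on $P\cap(Y(\R)-z)$. The maximum is attained at an interior point $v$ of
$P$, because $g=-\infty$ on the boundary points with $v_0<\tau$. But
$\nabla g(v)=\sum_{a\in F}a/(\epsilon+a\cdot v)$ lies in $\inn C$. This contradicts
Proposition~\ref{prop:max}.
\end{proof}

\begin{Thm}\label{thm:hyp}
The three assertions of Theorem~\ref{thm:main} hold for every hyperbolic
polynomial.
\end{Thm}
\begin{proof}
1) Theorem~\ref{thm:prop} with $z=(1,y)$ and $\tau=-1$ gives $T\subset W+T_\infty$.
With $z=(0,u)$ and $\tau=1$ it gives $T_\infty\subset T-W$. The set
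$W+\spn(T_\infty)$ is closed and convex, so it contains $G=\cl(\cv(T))$. Conversely,
$W\subset G$ by Theorem~\ref{thm:psw}. Let $u\in T_\infty$. For each $\lambda\in\R$
there is $w_\lambda\in W$ with $\lambda u+w_\lambda\in T$. As $W$ is bounded, both
$u$ and $-u$ are recession directions of $G$. Hence $W+\spn(T_\infty)\subset G$.

2) Let $y\in T\setminus W$. Choose $a\in\inn C$ such that the affine function
$\ell(y')=a\cdot(1,y')$ is negative at $y$. The closed semi-algebraic set
$T\cap\{\ell\leq\ell(y)\}$ is disjoint from $W$. Suppose that its connected component
through $y$ is bounded. Then $\ell$ attains a minimum $-c<0$ on this component, at a
point $y^\ast$. Since a semi-algebraic set has finitely many components, $y^\ast$ is
a local minimum of $\ell|_T$. So the linear form $a+ce\in\inn C$ vanishes at
$(1,y^\ast)$ and is non-negative on the cone $Y(\R)$ near this point. This
contradicts Proposition~\ref{prop:max}.

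Thus all components of $T\setminus W$ are unbounded. By Theorem~\ref{thm:psw} each of
them lies in $T\setminus T^\sim$, hence in an unbounded component of that set.
Therefore $T^\sim\subset T^\flat\subset W$, and so $W=\cv(T^\flat)$.

3) If $W=\cv(T)$, then $T$ is bounded. If $T$ is bounded, so is the cone
$T_\infty\subset T-W$, which is therefore $\{0\}$. If $T_\infty=\{0\}$, then
$T^\sim\subset T\subset W$, and so $W=\cv(T)$.
\end{proof}

The Zariski closure of $\partial C$ is a union of some of the cones $\wh{X_i}$
\cite[Rem.~4.12]{PSW}. We call these $X_i$ the \emph{boundary components}.

\begin{Cor}\label{cor:alg}
The set $W$ is the convex hull of a real algebraic subset of $\R^n$ if and only if
$X_i^\ast$ has no real point at infinity for each boundary component $X_i$.
\end{Cor}
\begin{proof}
Deleting the other factors of $p$ does not change $C$, so we may assume that all
$X_i$ are boundary components. If $T_\infty=\{0\}$, then $W=\cv(T)$. Conversely, let
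$W=\cv(S)$ with $S$ real algebraic. Then $S$ contains the extreme points of $W$.
These are Zariski dense in $X^\ast$ by \cite[Cor.~3.5]{Sinn}, see also
\cite[Rem.~4.15]{PSW}. So $T\subset S$ is bounded, and $T_\infty=\{0\}$.
\end{proof}

For smooth hypersurfaces, a classical formula counts the points outside $W$.

\begin{Prop}\label{prop:smooth}
Let $X\subset\P^n$ be a smooth hyperbolic hypersurface of degree $d\geq2$, with
$n\geq3$. Let $\Pi$ be a generic real projective plane disjoint from $W$. Then the
curve $D=X^\ast\cap\Pi$ has finitely many real points, and
\[
\sum_{y\in D(\R)}\mult_yD\ \geq\ d(d-1)^{n-2}(d-2),
\]
with equality if $n=3$. In particular, $W=\cv(T)$ holds only for $d=2$.
\end{Prop}
\begin{proof}
The variety $X^\ast$ is an irreducible hypersurface whose regular real points lie in
$W$ \cite[Thm.~4.5]{PSW}. So $D$ is irreducible and $D(\R)$ is finite. Then the dual
curve $D^\ast$ has finitely many real points as well, since real arcs are dual to
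real arcs. For such curves, Klein's formula with arbitrary singularities
\cite{Viro,Wall} reads
\[
\deg D-\sum_{y\in D(\R)}\mult_yD=\deg D^\ast-\sum_{x\in D^\ast(\R)}\mult_xD^\ast .
\]
The Gauss map of $X$ is a birational morphism onto $X^\ast$ given by forms of degree
$d-1$. Hence $\deg D=d(d-1)^{n-1}$ and $\deg D^\ast=d(d-1)^{n-2}$, and the inequality
follows. If $n=3$, then $\Pi=a^\perp$ with $a\in\inn C$, and $D^\ast$ consists of the
tangent lines to $X$ through $a$. None of them is real, because a real line through
$a$ meets $X$ only in real points and does so transversally \cite[Cor.~4.3]{PSW}. The
last claim follows from Theorem~\ref{thm:hyp}.
\end{proof}

\section{Linear Sections of the Variety of Rank-One Matrices}\label{sec:top}
The hard case of Theorem~\ref{thm:tomo} is $n\leq m$. It rests on the following
statement.

\begin{Thm}\label{thm:top}
Let $3\leq n\leq m$ and $A\in V^n$. Then the map
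$\pi_0\colon\wh Z\setminus\{0\}\to\C^{n+1}$ has a critical value in
$\{0\}\times\R^n$.
\end{Thm}

Assuming the contrary, we will bound a Betti number of the set of traceless rank-one
matrices with real image in two incompatible ways. The upper bound adapts a duality
device that Agrachev introduced for systems of real quadrics, see \cite{AL}. All
homology groups have rational coefficients, $|N|$ is the Frobenius norm, and
$k=m-1=\dim Z_0$. We assume $m\geq3$.

Put $\beta_i=b_i(Z)-b_{i-2}(Z)$ for $i<m$, so that $\beta_i=0$ for negative $i$ and
for odd $i$. For the Segre variety, $\beta_i=1$ for all even $i$ with $0\leq i<m$.
For the Veronese variety, $\beta_0=1$ and all other $\beta_i$ vanish.

Let $Z'$ be a transversal linear section of $Z$ of codimension $c \geq 1$ and
dimension $j=m-c$, and let $Z''$ be a transversal hyperplane section of $Z'$. Call
$\{N\in\wh{Z'}\colon|N|=1\}$ the \emph{link} of $Z'$. The Lefschetz theorems and the
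Gysin sequences give
\begin{equation}\label{eq:lef}
b_i(\text{link of }Z')=b_i(Z'\setminus Z'')=\beta_i\qquad\text{for }i<j.
\end{equation}
The smooth affine variety $Z'\setminus Z''$ has no homology above degree $j$
\cite{AF}. Put $\mu_c=b_j(Z'\setminus Z'')$. If $h$ is the hyperplane class, then the
Euler characteristic of $Z'\setminus Z''$ is
\begin{equation}\label{eq:chi}
\chi_c=\int_Zc(TZ)\frac{h^c}{(1+h)^{c+1}}=\sum_{i<j}\beta_i+(-1)^j\mu_c .
\end{equation}
In particular, $\mu_c$ depends only on $c$.

\begin{Lem}\label{lem:count}
We have $\mu_1=d-1$, and $\mu_n\geq d+2$ for $3\leq n\leq m$.
\end{Lem}
\begin{proof}
Write $[s^l]$ for the coefficient of $s^l$. The substitution $a=s/(1-s)$ in a residue
shows
\[
[a^{d-1}]\,(1+a)^dg(a)=[s^{d-1}]\,(1-s)^{-2}g\big(s/(1-s)\big)
\]
for every power series $g$. Put $\gamma_c=(-1)^{m-c}\chi_c$.

For the Segre variety, $c(TZ)=(1+a)^d(1+b)^d$ and $h=a+b$. Substituting in both
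variables gives
\[
\chi_c=[s^{d-1}t^{d-1}]\ \frac1{(1-st)^{c+1}}
\sum_{i=0}^c\binom ci s^i(1-s)^{c-i-1}\,t^{c-i}(1-t)^{i-1}.
\]
The summands with $i=0$ and $i=c$ contain no monomial $s^qt^q$. In the others, all
such monomials have the sign $(-1)^c$. Hence
\[
\gamma_c=\sum_{q=0}^{d-1}\binom{c+d-1-q}{c}
\sum_{i=1}^{c-1}\binom ci\binom{c-i-1}{q-i}\binom{i-1}{q-c+i}.
\]
So $\gamma_1=0$, and \eqref{eq:chi} gives $\mu_1=d-1$. For $c=n$ we keep only the
term $q=\lceil n/2\rceil$, for which $2\leq q\leq d-1$. The inner sum equals
$\binom{2q}q$ if $n=2q$, and $(q-1)\binom{2q}q$ if $n=2q-1$. It is thus at least
$2(q+1)$, and $\gamma_n\geq2(q+1)(d-q)\geq2d$.

For the Veronese variety, $c(TZ)=(1+a)^d$ and $h=2a$, and we obtain
\[
\gamma_c=2^c\,[s^{d-1-c}]\ \frac1{(1-s^2)(1-s)^c}.
\]
So $\gamma_1=2\lfloor d/2\rfloor$ and $\mu_1=\gamma_1-(-1)^d=d-1$. Moreover,
$\gamma_n\geq2^n(d-n)\geq2(n+1)(d-n)\geq2d$.

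In both cases $\sum_{i<m-n}\beta_i\leq d-2$, so $\mu_n\geq\gamma_n-(d-2)\geq d+2$.
\end{proof}

Let $\bS\subset\R^n$ be the unit sphere.

\begin{Lem}\label{lem:upper}
For every $A\in V^n$ with $n \geq 2$, the manifold
\[
\cU=\{(x,[N])\in\bS\times Z_0\colon x\cdot\pi(N)\neq0\}
\]
satisfies $b_{k+n-1}(\cU)\leq\mu_1$.
\end{Lem}
\begin{proof}
For a linear form $\xi$ on $V_\C$ and $\epsilon>0$, put
\[
U_\xi=\{[N]\in Z_0\colon\xi(N)\neq0\},\qquad
O_\epsilon=\{[N]\in Z_0\colon|\xi(N)|>\epsilon|N|\}.
\]
Let $\xi' \neq 0$ and $\|\xi'-\xi\|<\epsilon$. Then $O_\epsilon\subset U_{\xi'}$, and
the Hermitian form $\rho(N)=\epsilon^2|N|^2-|\xi(N)|^2$ is positive definite on
$\ker\xi'$. Regard $U_{\xi'}$ as a closed submanifold of the affine space
$\{\xi'=1\}$. On it, $\rho$ is a strictly plurisubharmonic exhaustion function, and
$O_\epsilon=\{\rho<0\}$. The Morse theory of Andreotti and Frankel \cite{AF} gives
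$H_{k+1}(U_{\xi'},O_\epsilon)=0$. Hence
\begin{equation}\label{eq:inj}
H_k(O_\epsilon)\to H_k(U_{\xi'})\quad\text{is injective.}
\end{equation}
The sets $O_\epsilon$ exhaust $U_\xi$, so $H_k(O_\epsilon)\to H_k(U_\xi)$ is
surjective for small $\epsilon$. Taking $\xi'$ generic, we get
$b_k(U_\xi)\leq\mu_1$ for every $\xi$.

Let $f\colon\cU\to\bS$ be the projection. Its fiber over $x$ is $U_\xi$ with
$\xi=x\cdot\pi$. The stalk of $R^qf_!\Q$ at $x$ is
$H_c^q(U_\xi)\cong H_{2k-q}(U_\xi)$, which vanishes for $q<k$. Poincar\'e duality and
the Leray spectral sequence with compact supports \cite[Ch.~II, III]{KS} give
\[
H_{k+n-1}(\cU)\cong H_c^k(\cU)\cong H^0(\bS,R^kf_!\Q).
\]
Fix $x$ and a small $\epsilon$. For a small neighborhood $\Omega$ of $x$, the set
$\Omega\times O_\epsilon$ is open in $\cU$. This yields a map from the constant sheaf
$H^k_c(O_\epsilon)\cong H_k(O_\epsilon)$ on $\Omega$ to $R^kf_!\Q|_\Omega$. It is
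surjective at $x$, and by \eqref{eq:inj} it is injective on all stalks. So a section
of $R^kf_!\Q$ that is nonzero at $x$ is nonzero at all nearby points. Supports of
sections are therefore both open and closed. As $\bS$ is connected, the global
sections embed into a single stalk, which has dimension at most $\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Suppose that there is no critical value in $\{0\}\times\R^n$. Put $j=m-n$. Let
$\Lambda$ be the link of $Z_0$, a closed oriented manifold of dimension $2k+1$, and
let
\[
\Gamma=\{N\in\Lambda\colon\pi(N)\in\R^n\},\qquad
\Gamma_0=\{N\in\Lambda\colon\pi(N)=0\}.
\]
By assumption and homogeneity, $\Gamma$ is a closed submanifold of $\Lambda$, and
$\Gamma_0\subset\Gamma$ is a submanifold of codimension $n$ with trivial normal
bundle. It is the link of the transversal section $Z''=Z\cap\P(\ker\pi_0)$, which has
dimension $j-1$ and is empty if $j=0$.

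We first bound $b_j(\Gamma)$ from below. For each $y\in\bS$, the section
$Z'_y=\{[N]\in Z_0\colon\pi(N)\in\C y\}$ of $Z$ is transversal of codimension $n$,
and $Z''$ is a transversal hyperplane section of it. By Ehresmann's theorem for
pairs, the varieties $Z_y'\setminus Z''$ form a fiber bundle over $\bS$. Let $B$ be
its fiber. Its total space is $\{N\in\wh{Z_0}\colon\pi(N)\in\bS\}$, which rescaling
identifies with $\Gamma\setminus\Gamma_0$. The Wang sequence and the Thom isomorphism
give exact sequences
\begin{gather*}
H_{j-n+2}(B)\to H_j(B)\to H_j(\Gamma\setminus\Gamma_0),\\
H_{j-n+1}(\Gamma_0)\to H_j(\Gamma\setminus\Gamma_0)\to H_j(\Gamma).
\end{gather*}
Since $n\geq3$, we have $j-n+2<j$ and $j-n+1<j-1$. So by \eqref{eq:lef} the two
groups on the left have dimensions $\beta_{j-n+2}$ and $\beta_{j-n+1}$. One of these
indices is odd. Therefore
\[
b_j(\Gamma)\geq\mu_n-1.
\]

For the upper bound, consider
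\[
\{(x,N)\in\bS\times\Lambda\colon\Im(x\cdot\pi(N))>0\}.
\]
This space is a bundle of open hemispheres over $\Lambda\setminus\Gamma$ and a bundle
of open half-circles over $\cU$. Hence $\Lambda\setminus\Gamma$ is homotopy
equivalent to $\cU$. As $2k-j=k+n-1$, Lefschetz duality gives
\[
H_{j+1}(\Lambda,\Gamma)\cong H^{2k-j}(\Lambda\setminus\Gamma)\cong H^{k+n-1}(\cU).
\]
The sequence of the pair $(\Lambda,\Gamma)$, Lemma~\ref{lem:upper}, and
\eqref{eq:lef} with $j<k$ now show
\[
b_j(\Gamma)\leq\mu_1+b_j(\Lambda)\leq\mu_1+1.
\]
Thus $\mu_n\leq\mu_1+2$, which contradicts Lemma~\ref{lem:count}.
\end{proof}

\section{Joint Numerical Ranges}\label{sec:psd}
We return to $p=\det A(x)$. Theorem~\ref{thm:main} is a special case of
Theorem~\ref{thm:hyp}. To prove Theorem~\ref{thm:tomo}, we compare $Y$ with the image
of $\wh Z$ under $\pi_0$. The basic identity is
$\nabla p(x)=\pi_0(\adj A(x))$. Together with \eqref{eq:conormal} it shows, for
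$N\in\wh Z$,
\begin{equation}\label{eq:adj}
\operatorname{rank}A(x)=d-1\ \text{ and }\ A(x)N=NA(x)=0
\quad\Longrightarrow\quad\pi_0(N)\in Y,
\end{equation}
because $N$ is then a multiple of $\adj A(x)$.

\begin{Lem}\label{lem:trans}
All tuples outside a proper algebraic subset of $V^n$ are transversal. If $A$ is
transversal and $n\geq2$, then $p$ is irreducible, and every critical value of
$\pi_0\colon\wh Z\setminus\{0\}\to\C^{n+1}$ lies in $Y\setminus\{0\}$.
\end{Lem}
\begin{proof}
The non-transversal tuples in $V_\C^n$ form an algebraic set by elimination. The map
$(A,x)\mapsto A(x)$ is a submersion where $(x_1,\dots,x_n)\neq0$, and $A(x)$ is
invertible at the remaining points $x\neq0$. By parametric transversality this
algebraic set is proper, so it does not contain $V^n$.

Let $A$ be transversal. The locus in $\P^n$ where $A(x)$ has corank $l$ is empty or
has codimension $l^2$ if $V=H_d$, and $\binom{l+1}2$ if $V=S_d$. On the corank-one
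locus, $\nabla p\neq0$ by transversality. So $\nabla p$ vanishes only in codimension
at least three, and $p$ is irreducible.

By \eqref{eq:conormal}, the critical points of $\pi_0$ are the matrices $N$ that occur
in
\[
\Sigma=\{([x],[N])\in\P^n\times Z\colon A(x)N=NA(x)=0\}.
\]
They satisfy $\pi_0(N)\neq0$ by transversality. Locally, $\Sigma$ is defined by the
$m+1$ equations saying that $A(x)$ annihilates $T_N\wh Z$. So each of its components
has dimension at least $n-1$. The part of $\Sigma$ over the locus of corank $l$ has
dimension at most $n-l^2+2(l-1)$ or $n-\binom{l+1}2+(l-1)$, respectively. This is
less than $n-1$ for $l\geq2$. Hence the part over corank one is dense in $\Sigma$,
and \eqref{eq:adj} gives $\pi_0(N)\in Y$ on all of $\Sigma$.
\end{proof}

\begin{Prop}\label{prop:suff}
If $A\in V^n$ determines pure states, then $W=\cv(T)$.
\end{Prop}
\begin{proof}
Let $N\in\wh Z$ and suppose that $\pi_0(N)$ is real. Then $(N-N^\ast)/2\ii$ lies in
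$V\cap\ker\pi_0$ and has rank at most two, so it vanishes by Lemma~\ref{lem:tomo}.
Thus $N$ is a real multiple of a pure state. If in addition $\tr N=0$, then $N=0$. It
follows that $\pi_0$ has no nonzero zero on $\wh Z$, that $\pi_0(\wh Z)$ is a closed
algebraic cone, and that this cone meets $\{0\}\times\R^n$ only in $0$.

It remains to show $Y\subset\pi_0(\wh Z)$, for then $T_\infty=\{0\}$. Near a general
point $x$ of $\wh{X_i}$, the rank of $A(x)$ is constant along $\wh{X_i}$. Choose
$0\neq N\in\wh Z$ with $A(x)N=NA(x)=0$. By \eqref{eq:conormal}, the nonzero form
$\pi_0(N)$ vanishes on $T_x\wh{X_i}$. So $\pi_0(\wh Z)$ contains the equations of the
general tangent hyperplanes of $X_i$, and hence all of $\wh{X_i^\ast}$.
\end{proof}

\begin{Prop}\label{prop:nec}
Let $d\geq3$ and $n>m$, and suppose that $A\in V^n$ does not determine pure states.
Then $A$ is a limit of tuples with $T_\infty\neq\{0\}$. If $A$ is transversal, then
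$T_\infty\neq\{0\}$ holds for $A$ itself.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:tomo} there are orthonormal vectors $\psi_1,\psi_2$, real if
$V=S_d$, such that $K=\psi_1\psi_1^\ast-\psi_2\psi_2^\ast$ lies in $\ker\pi_0$. Put
$K'=\psi_1\psi_2^\ast+\psi_2\psi_1^\ast$. The matrix $N_0=K'+\ii K\in V_\C$ has rank
one, and $\pi_0(N_0)=(0,\pi(K'))$ is real. As $n+1>\dim\wh Z$, every point of
$\wh Z\setminus\{0\}$ is critical for $\pi_0$. If $A$ is transversal,
Lemma~\ref{lem:trans} gives $0\neq\pi(K')\in T_\infty$.

In general, $A$ lies in the vector space $(K^\perp)^n\subset V^n$, on all of which
$\pi_0(N_0)=(0,\pi(K'))$. The condition $\pi(K')\neq0$ holds on a dense open subset
of this space, since $K'\in K^\perp$. So it suffices to show that
$\pi_0(\wh Z)\subset Y$ holds on a dense subset.

As $d\geq3$, there is a pure state $P\in V$ with $KP=PK=0$. Consider the following
condition on a tuple:
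\begin{quote}
the map $\C^{n+1}\to(T_P\wh Z)^\ast$, $x\mapsto\langle A(x),\cdot\rangle$, is
surjective, and its kernel contains some $x$ with $\operatorname{rank}A(x)=d-1$.
\end{quote}
It is Zariski open, because the kernels form a vector bundle where the map is
surjective. It is satisfied somewhere in $(K^\perp)^n$. Indeed, $K$ annihilates
$T_P\wh Z$, so each element of $V$ agrees on $T_P\wh Z$ with an element of $K^\perp$.
We can therefore choose $A_1,\dots,A_m\in K^\perp$ which together with $I$ restrict
to a basis of $(T_P\wh Z)^\ast$, and take $A_{m+1}=I-P\in K^\perp$.

If the condition holds at $P$, it holds at all $N\in\wh Z$ near $P$. Then
$\pi_0(N)\in Y$ for these $N$ by \eqref{eq:adj}. Since $\wh Z$ is irreducible,
$\pi_0(\wh Z)\subset Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tomo}]
Assertion 1) implies 2) by Lemma~\ref{lem:tomo} and Proposition~\ref{prop:suff}, and
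2) implies 3). For the converses we use that $W=\cv(T)$ is equivalent to
$T_\infty=\{0\}$.

If $n>m$, Proposition~\ref{prop:nec} shows that 2) implies 1), and that 3) implies 1)
for transversal tuples. If $n\leq m$, then Theorem~\ref{thm:top} and
Lemma~\ref{lem:trans} show that $T_\infty\neq\{0\}$ for every transversal tuple. So
3) never holds for such a tuple, and 2) never holds at all, because transversal
tuples are dense.

Finally, if $A$ is transversal, then $X$ is irreducible and is therefore the only
boundary component. So 3) and 4) are equivalent by Corollary~\ref{cor:alg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Almost all tuples are transversal. Combine Theorem~\ref{thm:tomo} with
Lemma~\ref{lem:tomo} and \eqref{eq:hmw}.
\end{proof}

We close with the known counterexamples, seen from infinity.

\begin{Exm}
For the triple of Chien and Nakazato, $X^\ast$ is a quartic surface $\{q=0\}$, whose
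equation is given in \cite[Example~6.4]{PSW}. Setting $y_0=0$ in it yields
\[
q(0,u)=(2u_1u_3-u_2^2-2u_3^2)^2+4u_2^2u_3^2+16u_3^4 .
\]
So $T_\infty$ is the first coordinate axis, and the closed convex hull of $T$ is the
cylinder $W+\R\,(1,0,0)$. For the Cayley cubic \cite[Example~4.6]{PSW} we have
$q(0,u)=u_1^2u_2^2+u_1^2u_3^2+u_2^2u_3^2$. Here $T_\infty$ is the union of the three
axes, and $\cv(T)=\R^3$. In both cases $X$ is irreducible, so by
Corollary~\ref{cor:alg} no real algebraic set has convex hull $W$.
\end{Exm}

\begin{Exm}
For $3\times3$ Hermitian matrices, Corollary~\ref{cor:threshold} leaves no gap. The
equation $W=\cv(T)$ holds for all tuples if $n\leq2$, for almost none if
$3\leq n\leq6$, and for almost all if $n\geq7$. A similar trichotomy, with threshold
$4d-5$, holds whenever $d-1$ is a power of two.
\end{Exm}

\begin{Exm}
Transversality cannot be dropped from the second half of Theorem~\ref{thm:tomo}. If
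the $A_i$ are diagonal, then $T$ is finite and $W=\cv(T)$, although $A$ does not
determine pure states. For such special tuples the question is decided by part~3) of
Theorem~\ref{thm:main}.
\end{Exm}

\end{document}
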